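\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\ve}{\varepsilon}

\title[An elementary proof of exact dimensionality]
{An elementary proof of exact dimensionality \\ for expanding rational semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Exact dimensionality; projection entropy;
Gibbs' inequality; rational semigroups}

\begin{document}

\begin{abstract}
We give a short proof of Nakajima's Ledrappier--Young type formula for expanding
rational semigroups, for every invariant measure of the skew product and every
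symbolic factor. We dominate the projected conditional measures by measures that
have the same local dimensions and satisfy an inequality between balls at every
point and every small radius. Both dimension bounds then follow from one
computation with Gibbs' inequality. The proof uses no differentiation theorem, no
maximal inequality, and no ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

In many dynamical systems, the dimension of an invariant measure is determined by
entropies and Lyapunov exponents. The pointwise form of such a statement concerns
the masses of small balls. A Borel probability measure $\nu$ on a metric space is
called {\it exact dimensional} when the local dimension
\[
\lim_{r\to0}\frac{\log\nu(B(z,r))}{\log r}
\]
exists and takes one and the same value at $\nu$-almost all $z$. Here and below,
balls are open.

For hyperbolic ergodic measures of smooth diffeomorphisms, this property was
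established through the work of Young~\cite{Y82}, Ledrappier and Young~\cite{LY},
and Barreira, Pesin and Schmeling~\cite{BPS}. Feng and Hu~\cite{FH} proved it for
projections of ergodic measures under conformal iterated function systems with
arbitrary overlaps, and introduced projection entropy to express the dimension.
Mihailescu and Urba\'nski~\cite{MU} treated random systems. For recent results on
stationary measures, see \cite{BRH,HJX,Muk}.

The work closest to ours is that of Nakajima~\cite{N}, who obtained the
corresponding formula for expanding rational semigroups. Following \cite{FH}, that
proof writes the logarithm of the mass of a ball as a telescoping sum along an
orbit. A differentiation theorem identifies the limit of the summands, a maximal
inequality dominates them, and the ergodic theorems of Maker and Birkhoff evaluate
the sum and the radius. The recent proof of Mukherjee~\cite{Muk} for random
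diffeomorphisms has the same outline.

The aim of this paper is to prove Nakajima's theorem without these tools.
Differentiation enters the earlier argument because the conditional probabilities
of the branches are only measurable, and they have to be averaged over small balls.
We approximate them by continuous weights, and add to the measure all its iterated
images under the weighted branches. This does not change the local dimensions, and
the enlarged measure satisfies the required inequality between balls by
construction. For the forward branches, a sum over the radii gives the lower bound
for the dimension. For the inverse branches, a minimum over the radii gives the
upper bound.

\subsection{Rational semigroups}
We equip the Riemann sphere $\hC$ with the spherical metric, which is used for
balls and for norms of derivatives. Distances are geodesic; the chordal distance is
bi-Lipschitz equivalent and gives the same local dimensions.

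Let $G=\langle f_1,\dots,f_m\rangle$ be the semigroup generated by non-constant
rational maps $f_1,\dots,f_m$, and let $\sigma$ be the shift on
$\Sigma_m=\{1,\dots,m\}^{\mathbb Z}$. On $Y=\Sigma_m\times\hC$, consider the skew
product and the projection
\[
\tilde f(\omega,z)=(\sigma\omega,f_{\omega_1}(z)),\qquad \Pi(\omega,z)=z.
\]
The Julia set $J(\tilde f)$ is the closure of the set of $(\omega,z)$ such that
$\{f_{\omega_n}\circ\dots\circ f_{\omega_1}\}_{n\ge1}$ is normal on no
neighbourhood of $z$. It is compact and $\tilde f$-invariant. We write
$(\tilde f^n)'(\omega,z)=(f_{\omega_n}\circ\dots\circ f_{\omega_1})'(z)$.

Throughout, $G$ is {\it expanding}: $J(\tilde f)$ is non-empty and, for some $C>0$
and $\lambda>1$,
\begin{equation}\label{expanding}
\|(\tilde f^n)'(x)\|\ge C\lambda^n\qquad(x\in J(\tilde f),\ n\ge1).
\end{equation}

\subsection{Measure-theoretic entropy}
Let $\mu$ be an $\tilde f$-invariant Borel probability measure on $J(\tilde f)$,
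and let $\mathcal I$ be the $\sigma$-algebra of invariant Borel sets. The
conditional information of a finite Borel partition $\mathcal P$ given a
$\sigma$-algebra $\mathcal A$ is
\[
I_\mu(\mathcal P\mid\mathcal A)
=-\sum_{P\in\mathcal P}\mathbf 1_P\log E_\mu(\mathbf 1_P\mid\mathcal A).
\]
It is non-negative, with integral at most $\log\#\mathcal P$. If $\mathcal P$
refines $\mathcal Q$, then the chain rule reads
\begin{equation}\label{chain}
I_\mu(\mathcal P\mid\mathcal A)
=I_\mu(\mathcal Q\mid\mathcal A)+I_\mu(\mathcal P\mid\mathcal Q\vee\mathcal A).
\end{equation}
For a measurable map $\theta\colon J(\tilde f)\to Y$, we abbreviate
$I_\mu(\mathcal P\mid\theta^{-1}\mathcal B(Y))$ to $I(\mathcal P\mid\theta)$, where
$\mathcal B$ stands for the Borel $\sigma$-algebra.

\subsection{Statements of main results}
Fix a measurable map $p\colon J(\tilde f)\to\Sigma_m$ with
$p\circ\tilde f=\sigma\circ p$, and disintegrate $\mu$ over it as
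$\mu=\int\mu_\omega\,d(p_*\mu)(\omega)$. Put
\[
\pi_k=(p,\Pi)\circ\tilde f^k\colon J(\tilde f)\to Y\qquad(k\ge0).
\]

A finite Borel partition $\mathcal R$ of $J(\tilde f)$ is {\it $\Pi$-adapted} if
each $R\in\mathcal R$ lies in a set $\{\omega\colon\omega_1=i\}\times K_R$, where
$K_R$ is compact and $f_R:=f_i$ is injective on an open set $U_R\supset K_R$. Such
partitions exist. Indeed, $\tilde f'\neq0$ on $J(\tilde f)$ by \eqref{expanding},
so each point has a neighbourhood of this form; take a finite subcover and make it
disjoint.

\begin{df}[{\cite[Definition~1.3]{N}}]
Let $\mathcal R$ be $\Pi$-adapted, and set
\[
g=I(\mathcal R\mid\pi_1)-I(\mathcal R\mid\pi_0).
\]
The {\it conditional projection entropy} and its local version are
\[
h_{\Pi,p}(\tilde f,\mu)=\int g\,d\mu,\qquad
h_{\Pi,p}(\tilde f,\mu,x)=E_\mu(g\mid\mathcal I)(x).
\]
\end{df}

This agrees with the definition in \cite{N}, because the invertibility of $\sigma$
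gives
\[
\pi_k^{-1}\mathcal B(Y)
=p^{-1}\mathcal B(\Sigma_m)\vee\tilde f^{-k}\Pi^{-1}\mathcal B(\hC).
\]
Write $B^\Pi(x,r)=J(\tilde f)\cap\Pi^{-1}B(\Pi x,r)$. The next two statements are
Theorems A and B of \cite{N}.

\begin{thmA}
For $p_*\mu$-a.e.\ $\omega$ and $\mu_\omega$-a.e.\ $x$,
\begin{equation}\label{formula}
\lim_{r\to0}\frac{\log\mu_\omega(B^\Pi(x,r))}{\log r}
=\frac{h_{\Pi,p}(\tilde f,\mu,x)}{E_\mu(\log\|\tilde f'\|\mid\mathcal I)(x)}.
\end{equation}
When $\mu$ is ergodic, $\Pi_*\mu_\omega$ is therefore exact dimensional for
$p_*\mu$-a.e.\ $\omega$, with dimension
$h_{\Pi,p}(\tilde f,\mu)/\int\log\|\tilde f'\|\,d\mu$.
\end{thmA}

Let $h_\Pi$ denote $h_{\Pi,p}$ when $p$ is constant, equal to a fixed point of
$\sigma$. The only conditional measure is then $\mu$, so Theorem A contains the
following.

\begin{thmB}
For $\mu$-a.e.\ $x$,
\[
\lim_{r\to0}\frac{\log\mu(B^\Pi(x,r))}{\log r}
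=\frac{h_{\Pi}(\tilde f,\mu,x)}{E_\mu(\log\|\tilde f'\|\mid\mathcal I)(x)}.
\]
When $\mu$ is ergodic, $\Pi_*\mu$ is exact dimensional, with dimension
$h_{\Pi}(\tilde f,\mu)/\int\log\|\tilde f'\|\,d\mu$.
\end{thmB}

We prove \eqref{formula} for an arbitrary $\Pi$-adapted partition. Its left-hand
side does not involve $\mathcal R$, so the independence of the entropies from
$\mathcal R$ \cite[Proposition~1.4]{N} comes out as a consequence.

\begin{rem}
The ingredients of our argument have the following origins.
\begin{itemize}
\item Comparing a measure with an auxiliary one through a first moment bound is the
idea of the sandwich proof of the Shannon--McMillan--Breiman theorem by Algoet and
Cover. Lemma~\ref{compare} is a version for balls of \cite[Lemma~1]{AC}, and
continuous weights take the place of their Markov approximations.
\item In Section~\ref{secproof} we integrate a truncated coboundary over an
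invariant set on which the truncation diverges. This device comes from the proof of
Birkhoff's theorem in \cite[Theorem~4.1.2]{KH}; see also Garsia~\cite{Ga}. The sum
used there is a discrete Riesz potential, as in Frostman's classical method.
\item Lemma~\ref{cocycle} is a pointwise form of the familiar behaviour of entropy
under iteration. It rests on the observation of \cite[Lemma~4.7]{FH} and
\cite[Lemma~2.1]{N}, which we reprove. Lemma~\ref{gibbs} is a crude form of Gibbs'
inequality and of its sharpness.
\end{itemize}
\end{rem}

\subsection{Structure of the paper}
Section~2 contains three short measure-theoretic lemmas. In Section~3 we construct
the dominating measures and deduce Theorem A. No result from the papers cited above
is assumed.

\section{Preliminaries}

From now on $X=J(\tilde f)$, $T=\tilde f|_X$, and $\mathcal R$ is a fixed
$\Pi$-adapted partition. We put
\[
\ell=\log\|\tilde f'\|,\qquad S_k\psi=\sum_{i=0}^{k-1}\psi\circ T^i,\qquad
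\mathcal R^k=\bigvee_{i=0}^{k-1}T^{-i}\mathcal R.
\]
By \eqref{expanding} and compactness, $\ell$ is bounded on $X$ and $S_k\ell\ge1$
for all large $k$. In particular, $E_\mu(\ell\mid\mathcal I)>0$.

\subsection{Iterates of a $\Pi$-adapted partition}
We shall work with a high iterate of $T$, so that errors bounded independently of
$k$ become negligible. The following identity allows this.

\begin{lem}\label{cocycle}
For every $k\ge1$, we have
$I(\mathcal R^k\mid\pi_k)-I(\mathcal R^k\mid\pi_0)=S_kg$ a.e.
\end{lem}

\begin{proof}
On $R\in\mathcal R$ we have $\pi_1=(\sigma\times f_R)\circ\pi_0$, and
$\sigma\times f_R$ maps $\Sigma_m\times K_R$ homeomorphically onto a compact set.
Thus, on $R$, each of $\pi_0,\pi_1$ is a Borel function of the other. It follows
that $T^{-i}\mathcal R\vee\theta^{-1}\mathcal B(Y)$ is the same $\sigma$-algebra
for $\theta=\pi_i$ and $\theta=\pi_{i+1}$. For $0\le i<k$, the chain rule
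\eqref{chain} and the invariance of $\mu$ now give
\begin{align*}
I(\mathcal R^k\mid\pi_{i+1})-I(\mathcal R^k\mid\pi_i)
&=I(T^{-i}\mathcal R\mid\pi_{i+1})-I(T^{-i}\mathcal R\mid\pi_i)\\
&=g\circ T^i.
\end{align*}
Sum over $i$.
\end{proof}

\subsection{Weights and conditional information}
A {\it weight} for a finite Borel partition $\mathcal P$ of $X$ is a collection
$w=(w_P)_{P\in\mathcal P}$ of non-negative Borel functions on $Y$ with
$\sum_Pw_P\le1$. Given a measurable map $\theta\colon X\to Y$, we write
\[
w[\theta](x)=w_P(\theta x)\qquad\text{for }x\in P.
\]

\begin{lem}\label{gibbs}
Let $A\subset X$ be measurable.
\begin{itemize}
\item[(a)] Every weight $w$ satisfies
$\int_A\bigl(\log w[\theta]+I(\mathcal P\mid\theta)\bigr)\,d\mu\le1$.
\item[(b)] Some continuous, strictly positive weight $q$ satisfies
\[\int_A\bigl(\log q[\theta]+I(\mathcal P\mid\theta)\bigr)\,d\mu\ge-1.\]
\end{itemize}
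\end{lem}

\begin{proof}
Choose a weight $\beta$ with
$\beta_P\circ\theta=E_\mu(\mathbf 1_P\mid\theta^{-1}\mathcal B(Y))$, so that
$I(\mathcal P\mid\theta)=-\log\beta[\theta]$. Since $\log t\le t$, the integral in
(a) is at most
\[
\int_X\frac{w[\theta]}{\beta[\theta]}\,d\mu
=\sum_P\int_{\{\beta_P>0\}}w_P\,d(\theta_*\mu)\le1.
\]
For (b), take continuous functions $u_{P,i}\colon Y\to[0,1]$ that converge to
$\beta_P$ almost everywhere for $\theta_*\mu$ as $i\to\infty$. Normalize the
functions $u_{P,i}+1/\#\mathcal P$ so that their sum over $P$ is $1$. The resulting
continuous weights have a common positive lower bound, and converge a.e.\ to
$(\beta_P+1/\#\mathcal P)/2\ge\beta_P/2$. As $\log2<1$, bounded convergence gives
(b) for large $i$.
\end{proof}

\subsection{Comparison of local dimensions}
By a {\it family} we mean a measurable family $\tau=(\tau_\omega)_{\omega\in\Sigma_m}$
of positive Borel measures on $\hC$ with
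$\|\tau\|:=\sup_\omega\tau_\omega(\hC)<\infty$. Families are added and compared for
each $\omega$ separately. We write
\[
\tau(y,j)=\tau_\omega\bigl(B(z,e^{-j})\bigr)\qquad
\text{for }y=(\omega,z)\in Y,\ j\in\mathbb Z.
\]
Let $\nu$ be the family $\nu_\omega=\Pi_*\mu_\omega$, and set
\begin{equation}\label{dims}
\underline d(x)=\liminf_{j\to\infty}\frac{\log\nu(\pi_0x,j)}{-j},\qquad
\overline d(x)=\limsup_{j\to\infty}\frac{\log\nu(\pi_0x,j)}{-j}.
\end{equation}
The mass of a ball is monotone in its radius. Hence these are the lower and upper
limits of the quotient on the left of \eqref{formula}, with $\omega=p(x)$.

\begin{lem}\label{compare}
Replacing $\nu$ in \eqref{dims} by a family $\eta\ge\nu$ changes $\underline d$ and
$\overline d$ only on a $\mu$-null set.
\end{lem}

\begin{proof}
There is a constant $M$ such that every ball of radius $r\le1$ in $\hC$ is a union
of $M$ Borel sets $E$ of diameter less than $r$. For $z\in E$ we have
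$E\subset B(z,r)$, so $\int_E\nu_\omega(B(z,r))^{-1}\,d\nu_\omega(z)\le1$. By
Fubini's theorem,
\[
\int\frac{\eta_\omega(B(z,r))}{\nu_\omega(B(z,r))}\,d\nu_\omega(z)
=\int\!\!\int_{B(u,r)}\frac{d\nu_\omega(z)}{\nu_\omega(B(z,r))}\,d\eta_\omega(u)
\le M\|\eta\|.
\]
Integrating over $\omega$, we see that $t_j(x)=\eta(\pi_0x,j)/\nu(\pi_0x,j)$
satisfies $\int t_j\,d\mu\le M\|\eta\|$. Thus $\sum_{j\ge1}j^{-2}t_j<\infty$ a.e.
Since $t_j\ge1$, it follows that $j^{-1}\log t_j\to0$ a.e.
\end{proof}

\section{Proofs}

We treat forward and inverse branches together. For $k\ge1$ and a sign $\ve$, put
\[
(\theta,\theta')=
\begin{cases}
(\pi_0,\pi_k)&\text{if }\ve=+1,\\
(\pi_k,\pi_0)&\text{if }\ve=-1,
\end{cases}
\qquad n(x)=\lceil\ve S_k\ell(x)\rceil+1.
\]
Let $\alpha$ be the family all of whose members are the spherical area measure.

\subsection{Construction of a dominating family}

\begin{pro}\label{dominate}
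Let $q$ be a continuous, strictly positive weight for $\mathcal R^k$. There are
families $\eta$ and $\eta_P$, $P\in\mathcal R^k$, and an integer $j_0$ such that
\begin{equation}\label{split}
\eta=\nu+\alpha+\sum_P\eta_P
\end{equation}
and, for all $P\in\mathcal R^k$, $x\in P$ and $j\ge j_0$,
\begin{equation}\label{ball}
\eta_P(\theta'x,j)\ge\tfrac14\,q_P(\theta x)\,\eta\bigl(\theta x,j+n(x)\bigr).
\end{equation}
\end{pro}

\begin{proof}
Write $P=\bigcap_{i<k}T^{-i}R_i$, and let
$F_i=f_{R_{i-1}}\circ\dots\circ f_{R_0}$, with $F_0$ the identity. Then $F_k$ is
injective on the open set $U=\bigcap_{i<k}F_i^{-1}U_{R_i}$, and $\Pi(P)$ lies in
the compact subset $\bigcap_{i<k}F_i^{-1}K_{R_i}$ of $U$. Let
$\varphi_P\colon V_P\to\hC$ be $F_k|_U$ if $\ve=+1$, and its inverse if $\ve=-1$.
For $x\in P$ and $\theta x=(\omega,z)$, the point $z$ lies in a fixed compact
subset of $V_P$, and
\begin{equation}\label{branch}
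\theta'x=(\sigma^{\ve k}\omega,\varphi_P(z)),\qquad
\log\|\varphi_P'(z)\|=\ve S_k\ell(x)\le n(x)-1.
\end{equation}

Since $\sigma$ is invertible, we may define an operator $L_P$ on families by
\[
(L_P\tau)_{\sigma^{\ve k}\omega}(E)
=\frac12\int_{\varphi_P^{-1}E}q_P(\omega,u)\,d\tau_\omega(u).
\]
The sum $L=\sum_PL_P$ satisfies $\|L\tau\|\le\|\tau\|/2$. Hence
\[
\eta=\sum_{i=0}^\infty L^i(\nu+\alpha)\qquad\text{and}\qquad\eta_P=L_P\eta
\]
are families, and they satisfy \eqref{split}.

The function $n$ is bounded, and $\log q_P$ and $\log\|\varphi_P'\|$ are uniformly
continuous on compact subsets of their domains. So there is $j_0$, independent of
$P$ and $x$, such that for $j\ge j_0$ the ball $B=B(z,e^{-j-n(x)})$ lies in $V_P$
and
\[
q_P(\omega,u)\ge\tfrac12q_P(\omega,z),\qquad\|\varphi_P'(u)\|\le e^{n(x)}
\qquad(u\in B).
\]
Integrating the second bound along geodesics from $z$ gives
$\varphi_P(B)\subset B(\varphi_P(z),e^{-j})$. By \eqref{branch}, therefore,
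\[
\eta_P(\theta'x,j)\ge\frac12\int_Bq_P(\omega,u)\,d\eta_\omega(u)
\ge\frac14\,q_P(\omega,z)\,\eta_\omega(B).\qedhere
\]
\end{proof}

\begin{cor}\label{invariant}
We have $\underline d\circ T=\underline d$ and $\overline d\circ T=\overline d$
a.e.
\end{cor}

\begin{proof}
Take $k=1$, $\ve=+1$ and $q_P=1/\#\mathcal R$. Since $\eta\ge\eta_P$,
inequality~\eqref{ball} and Lemma~\ref{compare} give
$\underline d\circ T\le\underline d$ and $\overline d\circ T\le\overline d$ a.e. In
each inequality the two sides have the same distribution, so they are equal a.e.
\end{proof}

\subsection{Proof of Theorem A}\label{secproof}
Let $D=E_\mu(g\mid\mathcal I)/E_\mu(\ell\mid\mathcal I)$. Fix a rational number $s$
and a sign $\ve$, and put
\[
A=\begin{cases}
\{\underline d<s<D\}&\text{if }\ve=+1,\\
\{D<s<\overline d\}&\text{if }\ve=-1.
\end{cases}
\]
If all these sets are null, then $\overline d\le D\le\underline d$ a.e., which is
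\eqref{formula}. By Corollary~\ref{invariant}, $A$ is invariant modulo $\mu$. Hence
\[
\ve\int_A(g-s\ell)\,d\mu=\int_A|D-s|\,E_\mu(\ell\mid\mathcal I)\,d\mu,
\]
and the last integrand is positive on $A$. So it suffices to prove that
\begin{equation}\label{goal}
\ve\int_A(g-s\ell)\,d\mu\le0.
\end{equation}

Take any $k$ with $S_k\ell\ge1$ on $X$; then $\ve n\ge0$. Let $q$ be the weight
given by Lemma~\ref{gibbs}(b) for $\mathcal R^k$, $\theta$ and $A$, and let
$\eta,\eta_P,j_0$ be given by Proposition~\ref{dominate}. For a family $\tau$ and
integers $a\le b$, define
\[
\Phi_a^b\tau(y)=
\begin{cases}
\displaystyle\sum_{a\le j\le b}e^{sj}\tau(y,j)&\text{if }\ve=+1,\\[3ex]
\displaystyle\min_{a\le j\le b}e^{sj}\tau(y,j)&\text{if }\ve=-1.
\end{cases}
\]
Since $\eta\ge\alpha$ and $\|\eta\|<\infty$, each function $\log\Phi_a^b\eta$ is
bounded on $Y$. For $N\ge j_0+\max|n|$, put
\[
W_N=\Phi_{j_0}^N\eta,\qquad
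\rho_N(x)=\frac{\Phi_{j_0+n(x)}^N\eta(\theta x)}{W_N(\theta x)}.
\]

We first check that, on $A$, the starting index does not matter in the limit. For
a.e.\ $x\in A$ we also have $T^kx\in A$, so Lemma~\ref{compare} gives the
following, with a number $c(x)$ that does not depend on $N$.
\begin{itemize}
\item If $\ve=+1$, then $\underline d<s$ implies $W_N(\theta x)\uparrow\infty$.
Here $\rho_N(x)=1-c(x)/W_N(\theta x)$ with $c(x)\ge0$.
\item If $\ve=-1$, then $\overline d>s$ implies $W_N(\theta x)\downarrow0$.
Here $\rho_N(x)=\min\{1,c(x)/W_N(\theta x)\}$ with $c(x)>0$.
\end{itemize}
In both cases $\rho_N(x)\uparrow1$. Each $\log\rho_N$ is bounded, so monotone
convergence yields
\begin{equation}\label{edge}
\lim_{N\to\infty}\int_A\log\rho_N\,d\mu=0.
\end{equation}

Both the sum and the minimum are monotone and superadditive in $\tau$. Hence, by
\eqref{split}, the functions
\[
w_P=\frac{\Phi_{j_0}^N\eta_P}{W_N}
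\]
form a weight for $\mathcal R^k$. Multiply \eqref{ball} by $e^{sj}$, and take the
sum or the minimum over $j_0\le j\le N$. On the right we obtain
$\frac14e^{-sn}q_P\,\Phi_{j_0+n}^{N+n}\eta$, evaluated at $\theta x$. Moreover
$\Phi_{j_0+n}^{N+n}\eta\ge\Phi_{j_0+n}^{N}\eta$, because $n\ge0$ for the sum and
$n\le0$ for the minimum. Thus, everywhere on $X$,
\begin{equation}\label{main}
w[\theta']\cdot(W_N\circ\theta')\ \ge\
\tfrac14\,e^{-sn}\rho_N\,q[\theta]\cdot(W_N\circ\theta).
\end{equation}

Take logarithms in \eqref{main} and integrate over $A$. The two terms containing
$W_N$ cancel, since $A$ is invariant and $\pi_k=\pi_0\circ T^k$. Applying
Lemma~\ref{gibbs}(a) to $w$ and $\theta'$, and using the choice of $q$, we get
\[
\int_A\bigl(I(\mathcal R^k\mid\theta')-I(\mathcal R^k\mid\theta)-sn\bigr)\,d\mu
\le2+\log4-\int_A\log\rho_N\,d\mu.
\]
By Lemma~\ref{cocycle}, the integrand on the left is $\ve S_kg-sn$, and
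$|n-\ve S_k\ell|\le2$. Letting $N\to\infty$ and using \eqref{edge} and the
invariance of $A$, we conclude that
\[
k\,\ve\int_A(g-s\ell)\,d\mu\le2+\log4+2|s|.
\]
This holds for all large $k$, so \eqref{goal} follows, and with it
\eqref{formula}.

Finally, if $\mu$ is ergodic, then $D=\int g\,d\mu/\int\ell\,d\mu$ a.e. Since
$\mu_\omega(B^\Pi(x,r))=\nu_\omega(B(\Pi x,r))$, formula \eqref{formula} says that,
for $p_*\mu$-a.e.\ $\omega$, the measure $\nu_\omega=\Pi_*\mu_\omega$ has this
constant as its local dimension $\nu_\omega$-almost everywhere. \qed

\end{document}
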